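\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ab}{\mathrm{ab}}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\br}{\mathrm{Br}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Hab}{\mathrm{H}^1_{\mathrm{ab}}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\ZA}{\mathrm{Z}_{0,\mathbf{A}}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

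\begin{document}

\title[Abelianized descent under connected algebraic groups]{Abelianized Descent for 0-Cycles under Arbitrary Connected Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{0-cycles, descent obstruction, Brauer--Manin obstruction, abelian varieties}

\begin{abstract}
For torsors under connected linear groups over a number field, Zhang defined an abelianized descent obstruction for 0-cycles. On rationally connected varieties and K3 surfaces, Zhang identified it with the closure of the descent obstruction of Balestrieri and Berg. Balestrieri has since shown that the two obstructions are equal on smooth quasi-projective varieties.

We prove this equality for torsors under any connected algebraic group, for instance an abelian variety, over any geometrically integral variety. No finiteness of Tate--Shafarevich groups is assumed. Modulo 0-cycles coming from the torsor itself, one adelic point on one twist suffices. On a smooth variety, the obstruction is cut out by finitely many Brauer classes. This last statement fails for every disconnected group.
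\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field with set of places $\Omega_k$, and let $X$ be a $k$-variety. Write $X_v=X_{k_v}$. We denote by $\ZA(X)$ the group of adelic 0-cycles on $X$. For $B\subseteq\br(X)$, the subgroup orthogonal to $B$ under the Brauer--Manin pairing is denoted by $\ZA(X)^B$.

A torsor $f:Y\to X$ under a connected algebraic $k$-group $G$ defines two subgroups of $\ZA(X)$ containing the global 0-cycles. The descent subgroup $\ZA(X)^f_\BB$ of Balestrieri and Berg \cite{BB24} is generated by the images of the maps
\[
\ZA(Y_K^\sigma)\xrightarrow{f^\sigma_*}\ZA(X_K)\xrightarrow{\pi_{K/k}}\ZA(X),
\]
where $K/k$ is finite and $\sigma\in\rH^1(K,G)$. The abelianized descent subgroup $\ZA(X)^f_\ab$ of Zhang \cite{Zha25} consists of the adelic 0-cycles whose evaluations in the groups $\Hab(k_v,G)$ come from $\Hab(k,G)$. Both were introduced for linear $G$, but the definitions do not need linearity, see Sections 2 and 4.

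The first comparison results are due to Zhang. Part (1) is the analogue for 0-cycles of a theorem of Harari \cite{Har02}.

\begin{theorem}[\cite{Zha25}, Theorem 4.7 and Corollary 5.7]\label{zhang}
Let $X$ be smooth, quasi-projective and geometrically integral.

(1) The intersection of the groups $\ZA(X)^f_\ab$, over all torsors under connected linear groups, is $\ZA(X)^\br$.

(2) If $G$ is connected and linear, and $X$ is a projective rationally connected variety or a K3 surface, then $\ZA(X)^f_\ab$ is the closure of $\ZA(X)^f_\BB$.
\end{theorem}

Under related hypotheses on Brauer groups, the closure of the intersection of the groups $\ZA(X)^f_\BB$ was determined in \cite[Theorem 1.8]{BGNSST}. Balestrieri then removed both the geometric hypotheses and the closure.

\begin{theorem}[\cite{Bal26}, Theorem 1.4]\label{bal}
If $X$ is smooth, quasi-projective and geometrically integral, and $G$ is connected and linear, then $\ZA(X)^f_\ab=\ZA(X)^f_\BB$.
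\end{theorem}

Our main result removes the linearity of $G$. It also allows singular $X$, and gives a decomposition close to the formula $X(\vA)^f=\bigcup_\sigma f^\sigma(Y^\sigma(\vA))$ for adelic points.

\begin{theorem}[Theorem \ref{main}]\label{main-copy}
Let $X$ be a geometrically integral variety over a number field $k$, $G$ a connected algebraic $k$-group, not necessarily linear, and $f:Y\to X$ a torsor under $G$. Then
\[
\ZA(X)^f_\ab=\ZA(X)^f_\BB=f_*\ZA(Y)+\bigcup_{K/k,\ \sigma\in\rH^1(K,G)}\pi_{K/k}f^\sigma_*\big(Y_K^\sigma(\vA_K)\big).
\]
\end{theorem}

Theorem \ref{zhang} (1) extends as well.

\begin{theorem}[Theorem \ref{brauer}]\label{brauer-copy}
If moreover $X$ is smooth, these groups equal $\ZA(X)^{B_f}$ for a finite subgroup $B_f\subseteq\br(X)$. If $X$ is smooth and quasi-projective, their intersection over all torsors under all connected algebraic groups is $\ZA(X)^\br$.
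\end{theorem}

The proofs of Theorem \ref{zhang} (2) and Theorem \ref{bal} follow a strategy of Liang \cite{Lia13}. One turns a 0-cycle into an adelic point over an extension $K$, chosen so that no new obstruction appears over $K$. This works for linear $G$, because the obstruction to globalizing local torsors is dual to the finite group $\mathrm{Pic}(G_K)$ \cite{Kot86}, which does not grow for $K$ in general position. For an abelian variety, this group is replaced by the profinite Selmer group of the dual abelian variety over $K$, and linear disjointness does not control it. We do not try to control it. Instead we construct the field and the twist together, in the following form.

\begin{theorem}[Theorem \ref{realize}]\label{realize-copy}
Let $G$ be a connected algebraic $k$-group, $S\subseteq\Omega_k$ a finite set and $d\geq1$. For $v\in S$, let $E_v$ be an \'etale $k_v$-algebra of degree $d$ and let $\xi_v\in\rH^1(E_v,G)$. Assume that the family $(\Cor\,\ab^1(\xi_v))_{v\in S}$, extended by zero, comes from $\Hab(k,G)$. Then there are a finite extension $K/k$ and $\sigma\in\rH^1(K,G)$ such that each $E_v$ is a direct factor of $K\otimes_kk_v$ on which $\sigma$ restricts to $\xi_v$, and $\sigma$ is trivial at all remaining places of $K$.
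\end{theorem}

We first solve this problem by a formal difference of two global torsors. We then cancel the negative part on a curve in a classifying variety.

The next theorem shows that these results are sharp in three respects.

\begin{theorem}[Propositions \ref{disconnected}, \ref{ground} and \ref{uniform}]\label{sharp-copy}\,

(1) Every disconnected algebraic $k$-group has a torsor $f$ over a smooth geometrically integral variety $X$ with $\ZA(X)^\br\not\subseteq\ZA(X)^f_\BB$.

(2) In Theorem \ref{main-copy}, neither a single twist nor all the twists over $k$ suffice in general.

(3) For a fixed element of $\ZA(X)^\br$, the degrees of the required fields cannot in general be bounded independently of $f$.
\end{theorem}

Our method gives no explicit bound on $[K:k]$, and we do not impose Brauer--Manin conditions on the twists.

Section 2 sets up abelian Galois cohomology for connected algebraic groups. Theorem \ref{realize-copy} is proved in Section 3, and Theorems \ref{main-copy} and \ref{brauer-copy} in Section 4. Section 5 contains the examples behind Theorem \ref{sharp-copy}.

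\section{Abelianization of Galois cohomology of connected algebraic groups}

\subsection{Notations}\,

A variety is a separated scheme of finite type over a field. All fields contain $k$, and a local field means a finite extension of some $k_v$. For an \'etale $k$-algebra $K$ we write $K_v=K\otimes_kk_v$. The cohomology of an \'etale algebra is the product of the cohomologies of its factors. A \emph{pair} $(E,\xi)$ consists of an \'etale algebra and a class in $\rH^1(E,\cdot)$. Isomorphisms and products of pairs have the obvious meaning.

An adelic 0-cycle on $X$ is a family $(z_v)_{v\in\Omega_k}$ of 0-cycles of the same degree on the $X_v$, such that for almost all $v$ the support of $z_v$ consists of integral points of a fixed model.

A point $P\in X(L)$ lifts to $Y_K^\sigma(L)$ if and only if $f(P)=\sigma_L$. (If $Y$ is not quasi-projective, a twist may be only an algebraic space, which affects nothing below.) By Lang's theorem and Hensel's lemma, torsors over the ring of integers of a non-archimedean local field are trivial under any smooth group scheme with connected fibres. So if $G$ is connected, then at almost all places every integral point of $X$ lifts to an integral point of a given twist, with the same residue field.

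\subsection{Abelianization map in degree 1}\label{sec-ab}\,

Let $G$ be a connected algebraic $k$-group. By Chevalley's theorem it is an extension of an abelian variety $A$ by a connected linear group $G^{lin}$. Let $R_u$ be the unipotent radical of $G^{lin}$. The map $\rH^1(F,G)\to\rH^1(F,G/R_u)$ is bijective for every field $F$, since $R_u$ has a characteristic filtration with vector groups as quotients. We define the abelianization of $G$ to be that of $G/R_u$, and assume in the rest of this section that $G^{lin}$ is reductive.

Let $G^{ss}$ be the derived group of $G^{lin}$ and $\psi:G^{sc}\to G^{ss}$ its simply connected cover. Let $Z$ and $Z^{sc}$ be the centers of $G$ and $G^{sc}$. Rosenlicht's decomposition \cite{Ros56} gives $G=G^{lin}Z$. Hence $G=G^{ss}Z$ and $\psi^{-1}(Z)=Z^{sc}$. The quotient $G^{sab}=G/G^{ss}$ is a semi-abelian variety.

Let $H_m$ be the preimage of $A[m]$ in $G$. It is a linear group, in general disconnected. Put $H_\infty=\bigcup_mH_m$ and $Z_\infty=Z\cap H_\infty$. Then $H_\infty=G^{ss}Z_\infty$ and $\rH^1(F,H_\infty)=\varinjlim\rH^1(F,H_m)$.

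\begin{definition}
With the complexes placed in degrees $-1$ and $0$, set
\[
\Hab(F,G)=\bH^1(F,Z^{sc}\to Z),\qquad\Hab(F,H_\infty)=\bH^1(F,Z^{sc}\to Z_\infty).
\]
\end{definition}

For linear $G$ this is Borovoi's definition \cite{Bor98}. Such complexes are used for non-linear groups by Demarche \cite{Dem13}. These groups carry restriction and corestriction maps. If $G$ is commutative, then $\Hab(F,G)=\rH^1(F,G)$.

Write a cocycle with values in $G$ (resp. $H_\infty$) as $g_s=\psi(\tilde g_s)z_s$, with cochains $\tilde g$ in $G^{sc}$ and $z$ in $Z$ (resp. $Z_\infty$). Then $c_{s,t}=\tilde g_s\,{}^s\tilde g_t\,\tilde g_{st}^{-1}$ is a 2-cocycle in $Z^{sc}$, and $\psi(c)\,dz=1$. We let $\ab^1[g]$ be the class of the hypercocycle $(c,z)$. Changing the decomposition, or changing $g$ in its class, changes $(c,z)$ by a hypercoboundary, and every hypercoboundary arises in this way.

\begin{lemma}\label{ab}
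(1) The map $\ab^1:\rH^1(F,H_\infty)\to\Hab(F,H_\infty)$ is surjective if $F$ is a number field or a local field. It is bijective if $F$ is local and non-archimedean.

(2) Let $K$ be a number field and $a\in\Hab(K,H_\infty)$. For each place $w$, let $\eta_w\in\rH^1(K_w,H_\infty)$ lift $a_w$. Then $(\eta_w)_w$ comes from $\rH^1(K,H_\infty)$.
\end{lemma}

\begin{proof}
The arguments are those of the linear case. The map $\rH^1(F,G^{sc}/Z^{sc})\to\rH^2(F,Z^{sc})$ is surjective by \cite[Theorems 5.4 and 5.7]{Bor98}. So for any hypercocycle $(c,z)$ there is a cochain $\tilde g$ with $c_{s,t}=\tilde g_s\,{}^s\tilde g_t\,\tilde g_{st}^{-1}$, and $\psi(\tilde g)z$ is a cocycle lifting $(c,z)$.

Two classes with the same image can be represented by cocycles $g,g'$ giving the same $(c,z)$. Then $\tilde g'_s\tilde g_s^{-1}$ is a cocycle of the inner twist ${}_gG^{sc}$. Thus the fibre of $\ab^1$ through $[g]$ is the image of $\rH^1(F,{}_gG^{sc})$. This set is trivial over a non-archimedean local field. Over a number field it maps onto the product of the corresponding sets at the archimedean places \cite[Theorems 6.4 and 6.6]{PR94}. The remaining assertions follow.
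\end{proof}

The quotient $G(\overline F)/H_\infty(\overline F)=Z(\overline F)/Z_\infty(\overline F)=A(\overline F)\otimes\bQ$ is uniquely divisible. Therefore $\rH^1(F,H_\infty)\to\rH^1(F,G)$ is surjective, and there is an exact sequence
\begin{equation}\label{kummer}
A(F)\otimes\bQ\xrightarrow{\delta}\Hab(F,H_\infty)\to\Hab(F,G)\to0,
\end{equation}
where $\delta$ factors through the connecting map $A(F)\otimes\bQ\to\rH^1(F,Z_\infty)$.

\subsection{Reduction to finite coefficients}\,

For a multiple $n$ of the order of $Z^{sc}$, let $M_n$ be the complex of finite Galois modules $(Z^{sc}\to Z[n])$.

\begin{lemma}\label{finite}
(1) Over any field $F$, every element of $\Hab(F,H_\infty)$ comes from $\bH^1(F,M_n)$ for some $n$.

(2) Fix $n$. For almost all $v$ and all finite $L/k_v$, the map $\bH^1(\cO_L,M_n)\to\Hab(L,H_\infty)$ is zero.

(3) Let $L$ be a local field. Given finitely many elements of $\bH^1(L,M_n)$, there are a finite Galois module $N$ over $k$ and a morphism $N\to M_n$ in the derived category such that these elements come from $\rH^1(L,N)$.
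\end{lemma}

\begin{proof}
Part (1) holds because $Z_\infty(\overline F)$ modulo its torsion is uniquely divisible.

For (2), take $v\nmid n$ of good reduction for all the groups involved, and let $\bF$ be the residue field of $L$. The map factors through $\bH^1(\bF,Z^{sc}\to Z[n^\infty])$. This group lies in an exact sequence between $\rH^2(\bF,\mathrm{Ker}\,\psi)=0$ and $\rH^1(\bF,G^{sab}[n^\infty])$. The latter is a direct summand of $\rH^1(\bF,G^{sab})$, which vanishes by Lang's theorem.

For (3), embed $Z^{sc}$ in $I=\mathrm{Res}_{k'/k}Z^{sc}$, where $k'/k$ is finite Galois and so large that the images of the given elements in $\rH^2(L,Z^{sc})$ vanish over $L\otimes_kk'$. Let $N$ be the pushout of $I$ and $Z[n]$ along $Z^{sc}$. Then $M_n\to(I\to N)$ is a quasi-isomorphism. The exact sequence $\rH^1(L,N)\to\bH^1(L,M_n)\to\rH^2(L,I)$ concludes.
\end{proof}

In particular, over a number field, an element of $\Hab(K,H_\infty)$ or of $\rH^1(K,H_\infty)$ is trivial at almost all places.

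\section{Torsors with prescribed localizations}

\subsection{Realization by a difference of global torsors}\,

We keep the notations of Section \ref{sec-ab}. The first lemma is a standard argument of Grunwald--Wang type; compare \cite{Cre12} for abelian varieties.

\begin{lemma}\label{move}
Let $N\to M_n$ be as in Lemma \ref{finite} (3), and let $k'$ be the splitting field of the Cartier dual $N^\vee$. Let $K/k$ be a finite extension linearly disjoint from $k'$, and $w_1,\dots,w_r$ distinct places of $K$ above a place $v$. Let $x_i\in\rH^1(K_{w_i},N)$ satisfy $\sum_i\Cor(x_i)=0$ in $\rH^1(k_v,N)$.

For any set $\Sigma$ of places of $K$ of density one, there is $b\in\Hab(K,H_\infty)$ which equals the image of $x_i$ at each $w_i$, and which vanishes outside $\Sigma\cup\{w_1,\dots,w_r\}$.
\end{lemma}

\begin{proof}
Choose a finite set $T$ of places of $K$, containing the $w_i$ and the archimedean places, outside which $N$ is unramified and its unramified classes vanish in $\Hab(K_w,H_\infty)$. Consider the restricted product of the groups $\rH^1(K_w,N)$. Let $W$ be the open subgroup of elements which are zero on $T$ and unramified outside $T\cup\Sigma$. It suffices to show that $x=(x_i)$, extended by zero, lies in $\rH^1(K,N)+W$.

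By Poitou--Tate duality \cite[I.4.10]{Mil06}, it is enough to check that $x$ is orthogonal to every $s\in\rH^1(K,N^\vee)$ which is orthogonal to $W$. Such an $s$ vanishes on $\Sigma\setminus T$. By Chebotarev's theorem it vanishes over $Kk'$. So it is inflated from $\mathrm{Gal}(Kk'/K)=\mathrm{Gal}(k'/k)$, and is the restriction of some $s_0\in\rH^1(k,N^\vee)$. Its pairing with $x$ is $\inv_v(\sum_i\Cor(x_i)\cup s_0)=0$.
\end{proof}

Fields $K$ as in the lemma exist with arbitrarily prescribed completions $K_{w_i}$. This follows from weak approximation for polynomials and Krasner's lemma, with an Eisenstein condition at an auxiliary place unramified in $k'$.

Let $\Lambda$ be the abelian group with one generator $[L,\eta]$ for each place $v$ and each $k_v$-isomorphism class of pairs $(L,\eta)$, where $L/k_v$ is a finite field extension and $\eta\in\rH^1(L,H_\infty)$, subject to the relations
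\[
[L,1]=0,\qquad\sum_{w\in\Omega_K}[K_w,\sigma_w]=0\quad\text{for $K/k$ finite and }\sigma\in\rH^1(K,H_\infty).
\]

\begin{lemma}\label{symbol}
The symbol $[L,\eta]$ depends only on $L$ and $a=\ab^1(\eta)$. Denoting it by $[L,a]$, we have
\[
[L,a+a']=[L,a]+[L,a'],\qquad[L,a]=[k_v,\Cor_{L/k_v}a].
\]
\end{lemma}

\begin{proof}
By Lemma \ref{finite}, $a$ and $a'$ come from classes $x,x'\in\rH^1(L,N)$ for some $N$. Choose $K$ as in Lemma \ref{move}, with three places $w_1,w_2,w_3$ above $v$ of completion $L$, and a fourth place $w_4$ of completion $k_v$.

Apply Lemma \ref{move} to $(x,-x,0,0)$ to obtain a class $b$ with $b_{w_1}=a$. If $\eta$ and $\eta'$ both lift $a$, Lemma \ref{ab} gives two global torsors which equal $\eta$ and $\eta'$ at $w_1$ and agree at all other places. Hence $[L,\eta]=[L,\eta']$. By Lemma \ref{ab} (1), every abelianized class over a number field now gives a relation in $\Lambda$.

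Next apply Lemma \ref{move} to $(x',0,-x',0)$, with $\Sigma$ disjoint from the support of $b$, to obtain $b'$. At each place other than $w_1$, one of $b,b'$ vanishes. Subtracting the relations of $b$ and $b'$ from that of $b+b'$ gives additivity.

Finally apply Lemma \ref{move} to $(x,0,0,-\Cor\,x)$, with $\Sigma$ the set of places of local degree one over $k$, to obtain $b''$. Apart from $w_1$, all places in its support have local degree one. By additivity, the relations of $b''$ and of $\Cor_{K/k}b''$ read
\[
[L,a]+\sum_{w\neq w_1}[K_w,b''_w]=0,\qquad[k_v,\Cor\,a]+\sum_{w\neq w_1}[K_w,b''_w]=0.
\]
This gives the last equality.
\end{proof}

Below, to \emph{enlarge} $S$ means to add finitely many places, each with the trivial pair $(k_v^d,1)$.

\begin{proposition}\label{virtual}
Let $S$ be a finite set of places. For $v\in S$, let $E_v$ be an \'etale $k_v$-algebra of degree $d$ and $\eta_v\in\rH^1(E_v,H_\infty)$. Assume that $(\Cor\,\ab^1(\eta_v))_{v\in S}$, extended by zero, comes from $\Hab(k,H_\infty)$. After enlarging $S$, there are non-zero \'etale $k$-algebras $K^\pm$ and classes $\sigma^\pm\in\rH^1(K^\pm,H_\infty)$, trivial outside $S$, such that
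\begin{equation}\label{match}
(K_v^+,\sigma^+)\simeq(K_v^-,\sigma^-)\times(E_v,\eta_v)\qquad\text{for all }v\in S.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{symbol}, the sum of the symbols of all factors of all the $(E_v,\eta_v)$ vanishes in $\Lambda$. So, in the free abelian group on non-trivial pairs, it is a combination of global relations. Collect the positive terms in $(K^+,\sigma^+)$ and the negative terms in $(K^-,\sigma^-)$. Enlarge $S$ so that $\sigma^\pm$ are trivial outside $S$. The two sides of \eqref{match} then have the same non-trivial factors.

Let $F_v^+$ and $F_v^-$ be the products of the trivial factors on the left and on the right. The difference of their degrees is independent of $v$. By Krasner's lemma there are non-zero \'etale $k$-algebras $F^\pm$ and integers $r_v$ with $F^\pm\otimes k_v\simeq F_v^\pm\times k_v^{r_v}$ for $v\in S$. Multiply $(K^+,\sigma^+)$ by $(F^-,1)$, and $(K^-,\sigma^-)$ by $(F^+,1)$.
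\end{proof}

\subsection{Cancellation}\label{sec-cancel}\,

In this subsection, $H$ is a linear subgroup of a connected algebraic $k$-group $G$, and $k_1/k$ is a finite extension. The finite set $S$ contains the archimedean places. We are given non-zero \'etale algebras $K^\pm$ and classes $\sigma^\pm,\eta_v$ with values in $H$ satisfying \eqref{match}.

Embed $H$ in some $\SL_n$ so that $\dim(\SL_n/H)\geq1$. For an \'etale algebra $E$ over a field, the torsor $\SL_n\to\SL_n/H$ identifies the $\SL_n(E)$-orbits in $(\SL_n/H)(E)$ with $\rH^1(E,H)$. Over a local field the orbits are open. Choose a dense affine open subset $U\subseteq\SL_n/H$ equipped with

$\bullet$ an \'etale morphism $p:U\to\bA^q$;

$\bullet$ a finite \'etale cover $\tilde U\to U$, of degree $e\geq1$, such that $\tilde U$ is a $k_1$-scheme over which the $H$-torsor is trivial.

Let $C$ be a smooth affine curve with smooth completion $\overline C$ and boundary $\partial C=\overline C\setminus C$. For divisors on $C$, write $D\sim D'$ if $D-D'$ is the divisor of a function equal to $1$ on $\partial C$. Taking norms shows that finite pushforward preserves this relation. If $C$ is geometrically integral, the classes of degree zero are the rational points of the generalized Jacobian, which classifies line bundles of degree zero on $\overline C$ trivialized along $\partial C$ \cite[Chapter 8]{BLR90}.

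\begin{lemma}\label{curve}
There are a smooth geometrically integral affine $k$-curve $C$, a morphism $C\to U$, and disjoint reduced divisors $D^\pm\simeq\mathrm{Spec}\,K^\pm$ on $C$, with the following properties.

(1) The $H$-torsor restricts to $\sigma^\pm$ on $D^\pm$.

(2) For $v\in S$, let $\Delta_v\simeq\mathrm{Spec}\,E_v$ be the part of $D_v^+$ given by \eqref{match}. Then $D^+-D^--\Delta_v\sim e\,c_v$ for some divisor $c_v$ on $C_v$.
\end{lemma}

\begin{proof}
Put $R=K^+\times K^-$ and $m=\dim_kR\geq2$. Let $\mathcal P$ be the affine space of polynomial maps $h:\bA^1\to\bA^q$ of degree less than $m$, and set
\[
C_h=\{(t,x)\in\bA^1\times U:h(t)=p(x)\}.
\]
This affine curve is \'etale over $\bA^1$. It is obtained from $\bA^1\times U$ by imposing successively the equations $p_i(x)=h_i(t)$. Each equation is a hyperplane section for the map $(p_i,t,\dots,t^{m-1})$, whose image has dimension $2$ at that stage. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou83}, the general $C_h$ is geometrically integral.

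Choose a dense open subset $\mathcal P^0\subseteq\mathcal P$ over which the $C_h$ are geometrically integral and have a simultaneous smooth completion with finite \'etale boundary. Their generalized Jacobians form a smooth group scheme $J\to\mathcal P^0$. Multiplication by $e$ is \'etale on $J$, so its image on the $k_v$-points of the total space $J$ is open.

Choose $P=(P^+,P^-)\in(\SL_n/H)(R)$ with class $(\sigma^+,\sigma^-)$. Consider the points $\theta=(t,\gamma)$ of $\mathrm{Res}_{R/k}(\bA^1\times\SL_n)$ such that $t$ generates the algebra and $\gamma P$ lies in $U$. By Lagrange interpolation there is a unique $h_\theta\in\mathcal P$ with $h_\theta(t)=p(\gamma P)$. The morphism $\theta\mapsto h_\theta$ is dominant, even for fixed $t$. So the condition $h_\theta\in\mathcal P^0$ defines a non-empty open subset $\Theta$. It is smooth and $k$-rational, hence satisfies weak approximation. For $\theta\in\Theta$, the point $(t,\gamma P)$ defines disjoint divisors $D^\pm$ on $C_{h_\theta}$ satisfying (1).

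Let $v\in S$. Over $\Theta_v$, the isomorphism \eqref{match} decomposes $D^+$ as $D'+\Delta_v$, where $D'$ is given by a $K_v^-$-point. Condition (2) says that the class of $D'-D^-$ in $J$ is divisible by $e$. It therefore defines an open subset of $\Theta(k_v)$.

This open subset is non-empty. Start from any $\theta\in\Theta(k_v)$, and keep the curve $C_{h_\theta}$ and the divisor $D^+$. Replace $D^-$ by a $K_v^-$-point of this curve which is close to $D'$, and general enough that the new $t$-coordinate generates $R_v$. By \eqref{match}, the image of $D'$ in $U$ lies in the orbit of $P^-$. This orbit is open, so it also contains the image of the new point. The new configuration thus comes from some $\theta'\in\Theta(k_v)$, with $h_{\theta'}=h_\theta$ by uniqueness of interpolation. The class of $D'-D^-$ is now close to zero, hence divisible by $e$.

We conclude by weak approximation on $\Theta$.
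\end{proof}

We now move the divisor $D^+-D^-$. The use of linear systems trivialized along the boundary follows Moret-Bailly \cite{MB89}, and Step 1 is a variant of the effectivity lemmas of \cite[Section 3]{CT00}.

\begin{proposition}\label{cancel}
Assume that the $G$-torsors induced by $\sigma^\pm$ are trivial outside $S$. Then there are a finite field extension $K/k$ and $\sigma\in\rH^1(K,H)$ such that:

(1) for $v\in S$, we have $(K_v,\sigma)\simeq(E_v,\eta_v)\times(E_v',1)$, where $E_v'$ is a $k_1\otimes_kk_v$-algebra;

(2) the $G$-torsor induced by $\sigma$ is trivial outside $S$.
\end{proposition}

\begin{proof}
Take $C$ as in Lemma \ref{curve}, and let $\nu:\tilde C\to C$ be the pullback of $\tilde U\to U$. For a large integer $r$, consider the effective divisor
\[
D=D^+-D^-+re(D^++D^-).
\]
Let $V=\rH^0(\overline C,\cO(D-\partial C))$. The effective divisors on $C$ equivalent to $D$ are the divisors $D(g)=D+\mathrm{div}(g)$ with $g\in1+V$.

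\emph{Step 1: local divisors at $v\in S$.} Fix a regular function $u$ on $C$ with a pole at every point of $\partial C$. If $v$ is real, choose $a_v>0$ such that the zero divisor $T_v$ of $u^2+a_v$ is reduced and disjoint from $\Delta_v$. All its points are complex, so it lifts isomorphically to a divisor $\tilde T_v$ on $\tilde C_v$. For other $v$ put $T_v=0$ and $\tilde T_v=0$.

For large $r$, the divisor $\nu^*(c_v+rD^++rD^-)-\tilde T_v$ has large degree on every geometric component of $\tilde C_v$. By Riemann--Roch, the effective divisors equivalent to it form a non-empty affine space, on which any subscheme of length at most $2$ imposes independent conditions. The subschemes of length $2$ which are non-reduced or lie in a fibre of $\nu$ form a family of dimension one. Hence a general member $c_v'$ is reduced, and $\nu$ maps it isomorphically onto a divisor disjoint from $\Delta_v+T_v$.

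By Lemma \ref{curve} (2), the reduced divisor $\Delta_v+\nu_*(c_v'+\tilde T_v)$ is equivalent to $D$. Write it as $D(g_v)$ with $g_v\in1+V\otimes k_v$. Together with its $H$-torsor, it is a pair of the form required in (1).

\emph{Step 2: conditions on $g\in1+V$ at the finite places.} Choose a finite set $S'\supseteq S$ such that, over $\cO_{S'}$, the curve $\overline C$ has a smooth projective model on which the closures of $D$ and $\partial C$ are disjoint. We also ask that the $G$-torsor on $C$ extend to the complement of the closure of $\partial C$, under a smooth model of $G$ with connected fibres. We impose four conditions.

(a) For $v\notin S'$, the section $g-1$ of $\cO(D-\partial C)$ is integral at $v$. Then $g$, as a section of $\cO(D)$, does not vanish along the closure of $\partial C$. So the points of $D(g)$ are integral at $v$, and the $G$-torsor is trivial on $D(g)_v$.

(b) For $v\in S'\setminus S$, the element $g$ is close to $1$. The $G$-torsor is trivial on the support of $D_v$, hence on an \'etale neighbourhood $C'\to C_v$ to which the subscheme $D_v$ lifts. The induced map of symmetric powers is \'etale at this lift. So nearby divisors also lift isomorphically to $C'$, and the $G$-torsor is trivial on $D(g)_v$.

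(c) For finite $v\in S$, the element $g$ is close to $g_v$. Then $D(g)_v$ and $D(g_v)$ define isomorphic pairs, by the inverse function theorem and the openness of orbits.

(d) The divisor $D(g)$ is a single closed point. For large $r$, the incidence variety $\{(g,x):x\in D(g)\}$ is an affine bundle over $C$, hence geometrically integral, and it is finite over $1+V$. By Hilbert's irreducibility theorem in the form of \cite[Theorem 1.3 and its proof]{Eke90}, condition (d) is ensured by congruences at finitely many places outside $S'$.

By strong approximation, (a)--(d) hold for all $g$ in some coset of a subgroup of $V$ which is a full lattice in $V\otimes_\bQ\bR$.

\emph{Step 3: the real places.} For real $v$, let $\varphi_v=1/(u^2+a_v)$. This function is positive on $C(k_v)$ and vanishes on $\partial C$. Since $D(g_v)\geq T_v$, we have $g_v\varphi_v\in V\otimes k_v$. For every $\lambda>0$, our coset therefore contains an element $g$ such that
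\[
g=g_v(1+\lambda\varphi_v)+\epsilon_v\qquad\text{for all real }v,
\]
where $\epsilon_v$ lies in a bounded subset of $V\otimes k_v$ independent of $\lambda$. The real points of $D(g)_v$ are the real zeros of the section $g_v+\epsilon_v/(1+\lambda\varphi_v)$ of $\cO(D)$.

On $\partial C$ we have $g_v=1$ and $\epsilon_v=0$. So this section has no zero in a fixed neighbourhood of $\partial C(k_v)$ in $\overline C(k_v)$. On the compact complement it converges to $g_v$ in the $C^1$ sense as $\lambda\to\infty$. For large $\lambda$, its real zeros are thus in bijection with those of $g_v$, which are simple, and are close to them. The two divisors have the same degree, so they define isomorphic pairs at $v$. At complex places only the degree matters.

Let $K$ be the residue field of $D(g)$, and $\sigma$ the class of the $H$-torsor at this point.
\end{proof}

\subsection{Realization by a single global torsor}\,

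\begin{theorem}\label{realize}
Let $G$ be a connected algebraic $k$-group, $k_1/k$ a finite extension, $S\subseteq\Omega_k$ a finite set and $d\geq1$. For $v\in S$, let $E_v$ be an \'etale $k_v$-algebra of degree $d$ and $\xi_v\in\rH^1(E_v,G)$. Assume that some $a\in\Hab(k,G)$ satisfies $a_v=\Cor\,\ab^1(\xi_v)$ for $v\in S$, and $a_v=0$ for $v\notin S$.

Then there are a finite field extension $K/k$ and $\sigma\in\rH^1(K,G)$, trivial outside $S$, such that for each $v\in S$
\[
(K_v,\sigma)\simeq(E_v,\xi_v)\times(E_v',1)
\]
for some $k_1\otimes_kk_v$-algebra $E_v'$.
\end{theorem}

\begin{proof}
We may assume that $G^{lin}$ is reductive, and we are free to enlarge $S$. Lift $a$ to $\tilde a\in\Hab(k,H_\infty)$ by \eqref{kummer}. Enlarge $S$ so that it contains the archimedean places and the support of $\tilde a$.

For $v\in S$, lift $\xi_v$ to $\eta_v\in\rH^1(E_v,H_\infty)$. By \eqref{kummer}, we have $\tilde a_v-\Cor\,\ab^1(\eta_v)=\delta(y_v)$ for some $y_v\in A(k_v)\otimes\bQ$. Multiply $\eta_v$ by the image of $y_v/d$ in $\rH^1(E_v,Z_\infty)$. This central class vanishes in $\rH^1(E_v,Z)$, so $\eta_v$ still lifts $\xi_v$. Now $\Cor\,\ab^1(\eta_v)=\tilde a_v$.

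Apply Proposition \ref{virtual}. The finitely many classes $\sigma^\pm,\eta_v$ come from $H_m$ for some $m$. After replacing $m$ by a multiple, the isomorphisms \eqref{match} hold for $H_m$. Apply Proposition \ref{cancel} with $H=H_m$, and take the image of $\sigma$ in $\rH^1(K,G)$.
\end{proof}

\section{Descent obstruction for a connected algebraic group}

Let $X$ be a geometrically integral $k$-variety, $G$ a connected algebraic $k$-group and $f:Y\to X$ a torsor under $G$.

\subsection{Decomposition of the abelianized descent obstruction}\,

\begin{definition}
For a 0-cycle $z_v=\sum n_PP$ on $X_v$, put
\[
(f,z_v)_\ab=\sum n_P\,\Cor_{k_v(P)/k_v}\,\ab^1(f(P))\in\Hab(k_v,G).
\]
The subgroup $\ZA(X)^f_\ab$ consists of the adelic 0-cycles $(z_v)_v$ such that $((f,z_v)_\ab)_v$ comes from $\Hab(k,G)$.
\end{definition}

For linear $G$ this is the definition of \cite{Zha25}.

\begin{theorem}\label{main}
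For $z\in\ZA(X)$, the following are equivalent:

(a) $z\in\ZA(X)^f_\ab$;

(b) $z=f_*(y)+\pi_{K/k}f_*^\sigma(Q)$ for some $y\in\ZA(Y)$, some finite extension $K/k$, some $\sigma\in\rH^1(K,G)$ and some adelic point $Q\in Y_K^\sigma(\vA_K)$;

(c) $z\in\ZA(X)^f_\BB$.
\end{theorem}

\begin{proof}
Clearly (b) implies (c). The image in $X$ of an $L$-point of $Y_K^\sigma$ has class $\sigma_L$. So an adelic 0-cycle of degree $n$ on $Y_K^\sigma$ has as evaluations the localizations of $n\,\Cor_{K/k}\ab^1(\sigma)$. Hence (c) implies (a).

Assume (a). Fix a finite extension $k_1/k$ and a point $y_1\in Y(k_1)$. The variety $Y$ is geometrically integral. By the Lang--Weil estimates and Lang's theorem, there is a finite set $S$, containing the archimedean places, such that for $v\notin S$:

$\bullet$ $z_v$ is integral;

$\bullet$ $Y$ has an integral $k_v$-point $o_v$;

$\bullet$ every integral closed point of $X_v$ lifts to an integral closed point of $Y_v$ with the same residue field.

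For $v\in S$, choose a non-zero effective 0-cycle $y_v'$ on $Y_v$ such that $z_v+f_*y_v'$ is effective and non-zero. After passing to multiples, the $y_v'$ have a common degree $n$. Put $y_v'=n\,o_v$ for $v\notin S$. Adding $f_*y'$ to $z$ affects neither (a) nor (b). We may thus assume that $z_v$ is effective of degree $d\geq1$ for $v\in S$.

Write $z_v=\sum n_PP$ and $E_v=\prod k_v(P)^{n_P}$. Let $x_v\in X(E_v)$ be the tautological point and $\xi_v=f(x_v)$. Since $(f,z_v)_\ab=0$ for $v\notin S$, condition (a) is the hypothesis of Theorem \ref{realize}. Let $K$, $\sigma$ and $E_v'$ be given by that theorem.

Define an adelic point $x$ of $X_K$ as follows. Above $v\in S$, take $(x_v,f(y_1))\in X(E_v\times E_v')$. Above $v\notin S$, take $f(o_v)$. At every place its class equals $\sigma$, so $x$ lifts to some $Q\in Y_K^\sigma(\vA_K)$.

Consider $z-\pi_{K/k}(x)$. At $v\in S$ it is the image under $-f_*$ of the 0-cycle defined by $y_1\in Y(E_v')$. At $v\notin S$ it is integral, so it is the image of an integral 0-cycle on $Y_v$. These lifts all have the same degree, so they form an element $y\in\ZA(Y)$. This proves (b).
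\end{proof}

\subsection{Comparison with the Brauer--Manin obstruction}\,

\begin{theorem}\label{brauer}
Assume that $X$ is smooth.

(1) There is a finite subgroup $B_f\subseteq\br(X)$ such that
\[
\ZA(X)^f_\ab=\ZA(X)^f_\BB=\ZA(X)^{B_f}.
\]

(2) If $X$ is quasi-projective, the intersection of these groups over all torsors under all connected algebraic $k$-groups is $\ZA(X)^\br$.
\end{theorem}

\begin{proof}
Part (2) follows from (1) and Theorem \ref{zhang} (1). For (1), we may assume that $G^{lin}$ is reductive. By \eqref{kummer} and Lemma \ref{finite} (1), the abelianized class of the generic fibre of $f$ comes from $\bH^1(k(X),M_n)$ for some $n$. Spreading out the cocycles gives a dense open subset $U\subseteq X$ and $c\in\bH^1(U,M_n)$ such that $c(P)$ maps to $\ab^1(f(P))$ for every field-valued point $P$ of $U$.

Let $\chi=(\chi_v)$ be a character of $\bigoplus_v\Hab(k_v,G)$ vanishing on $\Hab(k,G)$, and pull $\chi_v$ back to $\bH^1(k_v,M_n)$. We claim that there is $s\in\bH^1(k,M_n^\vee)$ with $\chi_v=\inv_v(s\cup\cdot)$ for all $v$.

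We use local duality and Artin--Verdier duality \cite[II.1 and II.3.3]{Mil06}, which extend to bounded complexes of finite modules by d\'evissage. Take $S$ finite and containing the archimedean places, such that outside $S$ the integer $n$ is invertible, $M_n$ is unramified and Lemma \ref{finite} (2) holds. For each finite $S'\supseteq S$, the family $(\chi_v)_{v\in S'}$ kills $\bH^1(\cO_{S'},M_n)$. So it is given by a class in $\bH^1(\cO_{S'},M_n^\vee)$. By local duality this class is unramified on $S'\setminus S$, hence comes from the finite group $\bH^1(\cO_S,M_n^\vee)$. Some element of this finite group then works for all $S'$, which proves the claim.

Set $\alpha_\chi=s\cup c\in\br(U)$. For all finite $L/k_v$ and all $P\in U(L)$, we have
\begin{equation}\label{eval}
\inv_L\,\alpha_\chi(P)=\chi_v\big(\Cor_{L/k_v}\ab^1(f(P))\big).
\end{equation}
For almost all $v$, the right side vanishes at all points of $U(k_v)$ which are integral on a model of $X$. By a theorem of Harari (\cite[Th\'eor\`eme 2.1.1]{Har94}, \cite[Theorem 13.4.1]{CTS21}), a class of $\br(U)$ with this property lies in $\br(X)$. Both sides of \eqref{eval} are locally constant on $X(L)$, in which $U(L)$ is dense. So \eqref{eval} holds on $X(L)$.

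By the same density argument, $(f,z_v)_\ab$ always lies in the image of the finite group $\bH^1(k_v,M_n)$, which is killed by $n$. It need not vanish outside a fixed finite set of places, but all the classes $s$ above come from the finite group $\bH^1(\cO_S,M_n^\vee)$, with $S$ independent of $\chi$. So the $\alpha_\chi$ generate a finite subgroup $B_f$ of $\br(X)$. By \eqref{eval}, an adelic 0-cycle is orthogonal to $B_f$ if and only if its evaluations are killed by every $\chi$, that is, if and only if it lies in $\ZA(X)^f_\ab$. Theorem \ref{main} gives the other equality.
\end{proof}

\begin{remark}
If $X$ is smooth and proper, it follows from \cite[Proposition 5.2]{Zha25} that $\ZA(X)^f_\BB$ is open and closed for the weak approximation topology.
\end{remark}

\section{Limits of the descent decomposition}

\subsection{Disconnected groups}\,

Together with Theorem \ref{brauer}, the next proposition characterizes the connected algebraic groups as those whose descent subgroups are always Brauer--Manin subgroups.

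\begin{proposition}\label{disconnected}
Let $G$ be a disconnected algebraic $k$-group. There are a smooth geometrically integral variety $X$ and a torsor $f$ over $X$ under $G$ such that $\ZA(X)^\br\not\subseteq\ZA(X)^f_\BB$.
\end{proposition}

\begin{proof}
Some finite $k$-subgroup $F\subseteq G$ maps onto $\pi_0(G)$ \cite[Theorem 1.1]{Bri15}. Choose $h\in F(\overline k)$ whose image in $\pi_0(G)$ has prime order $\ell$. Embed $F$ in $\SL_n$, put $X=\SL_n/F$, and let $f$ be the $G$-torsor induced by $\SL_n\to X$.

Choose distinct places $v_1,v_2,\dots$ of good reduction at which $F$ is constant. Let $L_i/k_{v_i}$ be unramified of degree $i!$. The integral points of $X(L_i)$ with Frobenius class $h$ form a non-empty open $\SL_n(\cO_{L_i})$-orbit. Choose two points in this orbit which define distinct closed points $P_i,P_i'$ with residue field $L_i$. Let $z_{v_i}=P_i-P_i'$, and let $z_v=0$ elsewhere. Since $\br(\SL_{n,L_i})=\br(L_i)$, Brauer classes are constant on orbits. Thus $z\in\ZA(X)^\br$.

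Suppose that $z$ comes from finitely many twists $(K_j,\sigma_j)$. For large $i$ and $w\mid v_i$, the image of $\sigma_j$ in $\rH^1(K_{j,w},\pi_0(G))$ is unramified, and it is split by any field containing $K_{j,w}$ and $L_i$. So the residue field of any closed point above $P_i$ on one of these twists splits the image of $f(P_i)$ in $\rH^1(L_i,\pi_0(G))$. Its degree over $L_i$ is therefore divisible by $\ell$. Then $\ell$ divides the coefficient of $P_i$ in $z_{v_i}$, a contradiction.
\end{proof}

\subsection{Twists over the ground field}\,

\begin{proposition}\label{ground}
There are a smooth geometrically rational surface $X$ over $\bQ$ and a torsor $f:Y\to X$ under a torus such that $\ZA(X)^f_\ab$ contains an element of degree $1$, while every adelic 0-cycle on every twist of $Y$ over $\bQ$ has even degree.
\end{proposition}

A twist over $K$ contributes only degrees divisible by $[K:\bQ]$. So this element comes from no single twist, and the number of twists in Theorem \ref{main} (b), namely two, is optimal.

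\begin{proof}
Put $g_i=(t-7i)^2-3$ for $i=-1,0,1$. Define $X$ and $Y$ by
\[
X:\ x^2+7y^2=-g_{-1}g_0g_1\neq0,\qquad Y:\ x_i^2+7y_i^2=g_ig_0\quad(i=\pm1).
\]
Then $Y$ is a torsor over $X$ under the square of the norm one torus of $\bQ(\sqrt{-7})$. The surface $X$ has $\bQ_p$-points for all primes $p$: take $t=1/p$ for $p\neq7$, and $t=1$ for $p=7$.

We claim that $f$ is trivial on $X(L)$ whenever $L/\bQ_p$ has odd degree. This is clear if $-7$ is a square in $L$, in particular for $p=2,23,37$. If $p=7$, then $3$ is not a square in the residue field, so $g_i/g_0$ is a unit congruent to $1$, hence a square. In the remaining cases $L(\sqrt{-7})/L$ is unramified quadratic, and $p$ does not divide the resultants $7^2\cdot37$ and $14^2\cdot8\cdot23$ of the $g_i$. If $t$ is integral, at most one $g_i$ is a non-unit, and the product has even valuation. If $t$ is not integral, each $g_i$ has the valuation of $t^2$. In both cases every $g_i$ is a norm, and the claim follows.

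At a real point of $X$ exactly one $g_i$ is negative, and each case occurs. So $f$ takes on $X(\bR)$ exactly the three non-zero values in $(\bZ/2)^2$, say at $P_1,P_2,P_3$. The cycle $P_1+P_2-P_3$, together with an adelic point at the finite places, has degree $1$ and trivial evaluations.

Suppose that a twist $Y^\sigma$ over $\bQ$ has an adelic 0-cycle of odd degree. Then it has a closed point of odd degree at every place. So $\sigma$ is trivial at all primes and non-trivial at the real place. This contradicts Hilbert's reciprocity law.
\end{proof}

\subsection{Dependence of the field on the torsor}\,

\begin{proposition}\label{uniform}
Let $X=\bG_m$. There is $z\in\ZA(X)^\br$ with the following property. For every $n$, there is a torsor over $X$ under a torus such that $z$ is not a sum of images of adelic 0-cycles on twists over fields of degree at most $n$.
\end{proposition}

\begin{proof}
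Choose distinct finite places $v_1,v_2,\dots$ not above $2$. Let $L_i/k_{v_i}$ be unramified of degree $2^i$, generated by a non-square unit $a_i$, and let $P_i$ be the closed point defined by $a_i$. Put
\[
z_{v_i}=P_i-[N_{L_i/k_{v_i}}a_i]-(2^i-1)[1],
\]
and $z_v=0$ elsewhere. The group $\br(\bG_m)$ is generated by constants and cyclic algebras $(\chi,t)$, so $z$ is orthogonal to it.

Given $n$, choose $i$ with $2^i>n$, and $c\in k$ of valuation one at $v_i$. Consider the torsor $x^2-cy^2=t$ and a twist $x^2-cy^2=\sigma t$, where $\sigma\in K^*$ and $[K:k]\leq n$. Let $L\supseteq K_w$ be the residue field of a closed point of this twist above $P_i$. The degree $[L:K_w]$ is even, so the quaternion algebra $(c,\sigma)$ splits over $L$. Hence so does $(c,a_i)$. The latter does not split over $L_i$, so $[L:L_i]$ is even. Every sum of the stated form therefore has even coefficient at $P_i$.
\end{proof}

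\begin{remark}
In the original definition of \cite{BB24}, one finite set of fields has to work for all torsors in the class considered. Balestrieri observes, after \cite[Definition 2.19]{Bal26}, that the resulting connected descent set might be smaller than the intersection of the groups $\ZA(X)^f_\BB$. Proposition \ref{uniform} shows that it can be strictly smaller.
\end{remark}

\end{document}
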